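# Pseudocoherent and Perfect Complexes on Arbitrary Huber Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreychev proved that pseudocoherent complexes, perfect complexes and finite projective modules satisfy descent for open coverings of $\operatorname{Spa}(A,A^+)$ when $(A,A^+)$ is sheafy and analytic. We remove both hypotheses and refine the topology: with derived completions, descent holds over every complete Huber pair, for all coverings given by flat algebras of finite presentation. With ordinary completions, descent for open coverings holds exactly when the structure presheaf is a sheaf of rings, and hence on every adic space. We also prove étale descent with ordinary completions whenever the étale site consists of adic spaces. Two examples show that derived completions cannot be avoided in general.

## 1. Introduction

For a ring $R$, let $\mathcal P(R)$ stand for any one of the $\infty$-categories
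$$\mathrm{PCoh}_R,\qquad \mathrm{PCoh}_R^{\le n},\qquad \mathrm{Perf}_R,\qquad \mathrm{Perf}_R^{[a,b]},\qquad \mathrm{FP}_R .$$
These consist of pseudocoherent complexes, pseudocoherent complexes in $\mathcal D(R)^{\le n}$, perfect complexes, perfect complexes of Tor-amplitude in $[a,b]$, and finite projective modules. Using the condensed mathematics of Clausen and Scholze, Andreychev [And21, Theorem 1.4] showed that $U\mapsto\mathcal P(\mathcal O_X(U))$ is a sheaf on $X=\operatorname{Spa}(A,A^+)$ if $(A,A^+)$ is sheafy and analytic. Our aim is a descent theorem with no assumption on the Huber pair. We first recall the algebras for which it is stated, which are Huber's pairs algebraically of finite type.

Fix a complete Huber pair $(A,A^+)$ and a pair of definition $(A_0,I)$ with $I$ finitely generated.

**Definition 1.1.** An *$A$-pair* is a finitely generated $A$-algebra $C$ with a subring $C^+$, for which there is a finite set $F\subset C$, called a *frame*, such that:

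- $C^+$ is the integral closure of $A^+[F]$ in $C$;
- every element of $C$ is multiplied into $C_0:=A_0[F]\subset C$ by a power of $I$.

It is a Huber pair with pair of definition $(C_0,IC_0)$. We write $\widehat C$ for its separated completion. Its *derived completion* is the connective $E_\infty$-ring
$$C^L:=A\langle T_f:f\in F\rangle\otimes^L_{A[T_f:f\in F]}C,\qquad T_f\mapsto f .$$
Morphisms of $A$-pairs are $A$-algebra maps that preserve the subrings $C^+$. A family of morphisms $\{C\to C_j\}$ is a *flat cover* if the ring maps are flat of finite presentation and the maps $\operatorname{Spa}(C_j,C_j^+)\to\operatorname{Spa}(C,C^+)$ are jointly surjective. It is an *étale cover* if, moreover, the ring maps are étale.

We will see that $C^L$ is independent of the frame and functorial in $C$. Clearly $A^L=A$. A rational subset $U=X(\frac{f_1,\dots,f_n}{g})$ comes from $C=A[1/g]$ with frame $\{f_i/g\}$. In this case $\widehat C=\mathcal O_X(U)$, while $\mathcal O^L_X(U):=C^L$ is the Koszul complex of the elements $gT_i-f_i$ on $A\langle T_1,\dots,T_n\rangle[1/g]$.

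Our main result is the following.

**Theorem 1.2.** *Let $(A,A^+)$ be any complete Huber pair. The functor $C\mapsto\mathcal P(C^L)$ on $A$-pairs satisfies descent for all flat covers. In particular, $U\mapsto\mathcal P(\mathcal O^L_X(U))$ is a sheaf on the rational subsets of $X=\operatorname{Spa}(A,A^+)$, with global sections $\mathcal P(A)$.*

For ordinary completions we prove the following.

**Theorem 1.3.**

1. *Let $(A,A^+)$ be a complete Huber pair. The functor $U\mapsto\mathcal P(\mathcal O_X(U))$ on rational subsets of $X=\operatorname{Spa}(A,A^+)$ is a sheaf if and only if $\mathcal O_X$ is a sheaf of abstract rings.*
2. *On every adic space $X$, analytic or not, the functor $U\mapsto \mathcal P(\mathcal O_X(U))$ on affinoid open subspaces extends to a sheaf of $\infty$-categories on $X$.*
3. *Suppose that $\widehat C$ is sheafy for every $A$-pair $C$ that is étale over $A$. Then $C\mapsto\mathcal P(\widehat C)$ satisfies descent for étale covers of such pairs.*

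One might hope to replace the derived completions in Theorem 1.2 by ordinary ones when $A$ is sheafy, or to handle a non-sheafy $A$ by sheafifying $\mathcal O_X$. Neither is possible.

**Theorem 1.4.**

1. *There is a sheafy complete Huber pair for which $\mathcal O_X^L\ne\mathcal O_X$ and $C\mapsto \mathcal P(\widehat C)$ fails descent for a cover of a smooth $A$-pair.*
2. *There is a complete Tate pair over $\mathbb Q_p$ such that $X$, with the sheafification of $\mathcal O_X$, carries a line bundle that is generated by its global sections at no point. This line bundle does not come from any $A$-module.*

We now compare these statements with earlier work. Descent of finite projective modules is due to Kedlaya and Liu for sheafy Tate pairs [KL15, Theorem 2.7.7], and to Kedlaya for sheafy analytic pairs [Ked19, Theorem 1.4.2]. According to [Liu24, §7], Kedlaya has extended it to all sheafy pairs by condensed methods. Our contribution in Theorem 1.3(1),(2) therefore concerns complexes.

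The idea of repairing non-sheafiness with Koszul complexes is due to Clausen–Scholze [Sch] and Bambozzi–Kremnizer [BK24]. Mikami [Mik24, §1] notes that Andreychev's discreteness theorem [And21, Theorem 5.50] holds for non-sheafy Tate pairs. Accordingly, we claim no novelty for Theorem 1.2 in the case of rational coverings of Tate pairs.

Flat descent was proved for affinoid algebras over a nonarchimedean field by Mathew [Mat19]. Mikami [Mik22, Mik23] extended it to solid modules, including over animated affinoid algebras and discrete rings. Perfect complexes on perfectoid spaces satisfy v-descent [ALB21]. These theorems allow covers that are not completions of algebraic ones, so Theorem 1.2 does not contain them. On the other hand, it places no condition on the base, which may be non-noetherian, non-sheafy and non-analytic at once.

The proofs do not use condensed mathematics. Every open covering can be refined by repeatedly splitting a space into two pieces $\{|f|\le|g|\}$ and $\{|g|\le|f|\}$. For two such pieces, an argument of Kedlaya and Liu shows that a gluing datum of finitely generated modules is generated by global sections. We apply it to the top cohomology of a gluing datum of complexes, and build the global complex one cell at a time. This needs no flatness and no open mapping theorem. A valuative argument then reduces flat covers to these two-piece covers and finite free ones.

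Section 2 collects facts about coverings, and Section 3 proves the patching theorem. Section 4 deduces Theorem 1.3(1),(2). Section 5 proves Theorems 1.2 and 1.3(3), and Section 6 proves Theorem 1.4.

We use the following conventions.

- Rings are commutative, and $\pi_i=H^{-i}$. "Sheafy" means that the structure presheaf is a sheaf of topological rings.
- A module over a connective $E_\infty$-ring is *pseudocoherent* if, for every $k$, it receives a map from a perfect module with $k$-connective cofibre. These are the almost perfect modules of [HA, §7.2.4].
- A perfect module $P$ lies in $\mathrm{Perf}^{[a,b]}$ if and only if $P\in\mathcal D^{\le b}$ and $P^\vee\in\mathcal D^{\le -a}$. Also $\mathrm{FP}=\mathrm{Perf}^{[0,0]}$.
- $\operatorname{Spv}(C,C^+)$ is the adic spectrum of $(C,C^+)$ with the discrete topology on $C$.
- Descent for a family of maps means descent for the sieve that it generates. When the Čech nerve exists, this is Čech descent.

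## 2. Reminders on coverings

**Definition 2.1.** Let $Y=\operatorname{Spa}(B,B^+)$, and let $f,g\in B$ generate the unit ideal. The *binary covering* defined by $(f,g)$ consists of $Y_1=Y(\frac fg)$ and $Y_2=Y(\frac gf)$. We put $Y_{12}=Y_1\cap Y_2$. An *iterated binary covering* is obtained from $\{Y\}$ in finitely many steps, each of which replaces a member by a binary covering of that member.

The next reduction is familiar in the analytic case [Ked19, §1.6].

**Lemma 2.2.** *Let $(B,B^+)$ be a nonzero complete Huber pair, for instance a discrete one. Every open covering of $Y=\operatorname{Spa}(B,B^+)$ is refined by an iterated binary covering.*

*Proof.* By [Hub94, Lemma 2.6], which holds for all complete Huber pairs, the covering is refined by the sets $Y(\frac{f_0,\dots,f_n}{f_i})$ for some $f_0,\dots,f_n$ generating the unit ideal.

Suppose that a sum $u_0+\dots+u_n$ is a unit, and take the binary covering defined by $(u_n,\,u_0+\dots+u_{n-1})$. On one member $u_n$ is a unit, and on the other the shorter sum is. By induction, some $u_i$ is a unit on each member of an iterated binary covering. Applying this to a relation $\sum a_if_i=1$ and renumbering, we may assume that $f_0$ is a unit.

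Now take the binary covering defined by $(f_0,f_n)$. Where $|f_n|\le|f_0|$, we may discard $f_n$. On the other member $f_n$ is a unit, and we may discard $f_0$. We conclude by induction on $n$. ∎

We also need a standard formal fact.

**Lemma 2.3.** *Let $\mathcal F$ be a presheaf of $\infty$-categories on a small category. Call a sieve $\mathcal F$-universal if $\mathcal F$ satisfies descent for all of its pullbacks. The $\mathcal F$-universal sieves form a Grothendieck topology. In particular, $\mathcal F$-universal families are stable under composition, and a family with an $\mathcal F$-universal refinement is $\mathcal F$-universal.*

*Proof.* Only local character needs an argument. Let $S$ be a universal sieve on $U$, and let $S'$ be a sieve on $U$ whose pullback along every member of $S$ is universal. Extend $\mathcal F$ to presheaves of spaces by sending colimits to limits. Writing $S$ and $S'$ as colimits of representables gives $\mathcal F(S)\simeq\mathcal F(S\cap S')\simeq\mathcal F(S')$. Hence $\mathcal F(U)\simeq\mathcal F(S')$. The same argument applies after any pullback. ∎

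The sieve generated by two monomorphisms $U_1,U_2\to U$ is the pushout of the presheaves represented by $U_1\leftarrow U_{12}\to U_2$. Descent for it therefore means that $\mathcal F(U)\simeq\mathcal F(U_1)\times_{\mathcal F(U_{12})}\mathcal F(U_2)$.

## 3. Patching pseudocoherent complexes

**Definition 3.1.** Let $R=R_1\times_{R_{12}}R_2$ be a pullback of $E_\infty$-rings, all four of which are connective. Put $B=\pi_0R$ and $B_*=\pi_0R_*$. We call the square a *Cartan square* if $B_{12}$ has a ring topology, not necessarily Hausdorff, such that:

(a) for some $s\in B$ that is invertible in $B_1$, the map $B_2[1/s]\to B_{12}$ has dense image;

(b) for every $n$, the products $X_1X_2^{-1}$ with $X_i\in\mathrm{GL}_n(B_i)$ form a neighbourhood of $1$ in $M_n(B_{12})$.

Since $\pi_{-1}R=0$, the images of $B_1$ and $B_2$ satisfy $B_1+B_2=B_{12}$. The goal of this section is the following result.

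**Theorem 3.2.** *For a Cartan square, $\mathcal P(R)\to\mathcal P(R_1)\times_{\mathcal P(R_{12})}\mathcal P(R_2)$ is an equivalence.*

We begin with two lemmas. The first is Cartan's factorization, which will supply condition (b). The second is the argument of [KL15, Lemma 2.7.4]; see also [Ked19, §1.9].

**Lemma 3.3.** *Let $B_0$ be a ring that is complete for a finitely generated ideal $J$. Every $Z\in 1+M_n(JB_0\langle T^{\pm1}\rangle)$ has the form $X_1X_2^{-1}$ with $X_1\in\mathrm{GL}_n(B_0\langle T\rangle)$ and $X_2\in\mathrm{GL}_n(B_0\langle T^{-1}\rangle)$.*

*Proof.* If $Z\equiv1\bmod J^k$, write $Z=1+Z_++Z_-$, separating the nonnegative and the negative powers of $T$. Then $(1-Z_+)Z(1-Z_-)\equiv 1\bmod J^{2k}$. Repeating this step gives convergent products $Z_1$ over $B_0\langle T\rangle$ and $Z_2$ over $B_0\langle T^{-1}\rangle$ with $Z_1ZZ_2=1$. Both are congruent to $1$ modulo $J$, hence invertible. ∎

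**Lemma 3.4.** *Given a Cartan square, let $M_i$ be finitely generated $B_i$-modules with an identification $M_1\otimes_{B_1} B_{12}\cong M_2\otimes_{B_2} B_{12}=:M_{12}$. Then $M=M_1\times_{M_{12}}M_2$ generates $M_i$ over $B_i$ for $i=1,2$.*

*Proof.* Let $v$ and $w$ be rows of generators of $M_1$ and $M_2$. In $M_{12}$ we have $w=vV$ and $v=wW$ for matrices $V,W$ over $B_{12}$. By (a) and (b), there are $k\ge0$, a matrix $W'$ over $B_2$, and invertible matrices $X_i$ over $B_i$ such that
$$1+V(s^{-k}W'-W)=X_1X_2^{-1}.$$
Multiplying by $v$ on the left gives $s^kvX_1=wW'X_2$ in $M_{12}$. Thus $x=(s^kvX_1,\,wW'X_2)$ is a row of elements of $M$. It generates $M_1$, and hence also $M_{12}$.

Let $y\in M_2$. Since $B_{12}=B_1+B_2$, the image of $y$ in $M_{12}$ is $xb_1-xb_2$ for columns $b_i$ over $B_i$. Then $(xb_1,\,y+xb_2)\in M$, so $y$ lies in the $B_2$-span of $M$. ∎

*Proof of Theorem 3.2.* The symmetric monoidal functor
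$$\Phi:\mathcal D(R)\to\mathcal D(R_1)\times_{\mathcal D(R_{12})}\mathcal D(R_2)$$
has the right adjoint $\Gamma(N)=N_1\times_{N_{12}}N_2$. Tensoring the square of rings with a module shows that the unit of the adjunction is an isomorphism. So $\Phi$ is fully faithful.

Let $N$ be an object of the target whose components are pseudocoherent and $k$-connective. The modules $\pi_kN_i$ are finitely generated, and $\pi_kN_{12}=\pi_kN_i\otimes_{B_i}B_{12}$. The Mayer–Vietoris sequence shows that
$$\pi_k\Gamma(N)\to\pi_kN_1\times_{\pi_kN_{12}}\pi_kN_2$$
is surjective. Lemma 3.4 therefore provides a map $\Phi(R^{m}[k])\to N$ that is surjective on $\pi_k$ in both components. Its cofibre has pseudocoherent, $(k+1)$-connective components.

Now let $M$ have connective pseudocoherent components. We construct perfect connective modules $0=P_0\to P_1\to\cdots$ and compatible maps $\Phi(P_k)\to M$ whose cofibres $N^{(k)}$ have $k$-connective components. Given $P_k$, choose $\Phi(R^m[k])\to N^{(k)}$ as above. The pullback $M\times_{N^{(k)}}\Phi(R^m[k])$ is an extension of $\Phi(R^m[k])$ by $\Phi(P_k)$. By full faithfulness it equals $\Phi(P_{k+1})$ for a cofibre sequence
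$$P_k\to P_{k+1}\to R^m[k].$$
The cofibre of $\Phi(P_{k+1})\to M$ is that of $\Phi(R^m[k])\to N^{(k)}$, which completes the induction.

The module $P=\operatorname{colim}P_k$ is connective and pseudocoherent, and $\Phi(P)\simeq M$. After shifting, this proves the theorem for $\mathrm{PCoh}^{\le n}$ and $\mathrm{PCoh}$.

Suppose that the components of $M=\Phi(P)$ are perfect. Then $M$ is dualizable, and its dual also lies in the image of $\Phi$. Hence $P$ is dualizable, that is, perfect. Finally, as in [And21], the case of $\mathrm{Perf}^{[a,b]}$ follows by applying the case of $\mathrm{PCoh}^{\le n}$ to $P$ and to $P^\vee$. ∎

## 4. Analytic descent on arbitrary adic spaces

**Proposition 4.1.** *Let $(B,B^+)$ be a complete Huber pair whose structure presheaf is a sheaf of rings. For every binary covering of $Y=\operatorname{Spa}(B,B^+)$, the rings $B$ and $B_*=\mathcal O_Y(Y_*)$ form a Cartan square.*

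*Proof.* Let the covering be defined by $(f,g)$. Since $f$ and $g$ generate the unit ideal, a relation $gT=f$ forces $g$ to be invertible. The universal property of rational localization thus gives isomorphisms of topological rings
$$B_1=B\langle T\rangle/\overline{(gT-f)},\qquad B_2=B\langle T^{-1}\rangle/\overline{(g-fT^{-1})},\qquad B_{12}=B\langle T^{\pm1}\rangle/\overline{(gT-f)}.$$
In particular, $B_1\oplus B_2\to B_{12}$ is surjective. Its kernel is $B$ by hypothesis, so the square is a pullback of $E_\infty$-rings.

Condition (a) holds with $s=g$, because $B[1/fg]$ is dense in $B_{12}$ and $f$ is invertible in $B_2$. If $(B_0,J)$ is a pair of definition of $B$, the image of $JB_0\langle T^{\pm1}\rangle$ is open in $B_{12}$. Condition (b) now follows from Lemma 3.3. ∎

*Proof of Theorem 1.3(1),(2).* Let $\mathfrak B$ be the poset of rational subsets in case (1), and that of affinoid open subspaces in case (2). Put $\mathcal F(U)=\mathcal P(\mathcal O_X(U))$. If $\mathcal F$ is a sheaf, then so is $\mathcal O_X$, being the presheaf of endomorphisms of a suitable shift of the unit object.

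Conversely, assume that $\mathcal O_X$ is a sheaf of rings. A binary covering of $U\in\mathfrak B$ restricts to a binary covering of every $V\in\mathfrak B$ contained in $U$. By Proposition 4.1 and Theorem 3.2, binary coverings are therefore $\mathcal F$-universal. So is the empty covering of the empty set. By Lemmas 2.2 and 2.3, $\mathcal F$ satisfies descent for every covering sieve in $\mathfrak B$.

For an arbitrary open set $W$, put $\mathcal F(W)=\lim_{U\in\mathfrak B,\,U\subset W}\mathcal F(U)$. A covering sieve of $W$ restricts to a covering sieve in $\mathfrak B$ of each such $U$. Interchanging limits shows that this extension is a sheaf on $X$. ∎

## 5. Flat descent for arbitrary Huber pairs

We start with some elementary remarks on $A$-pairs. Any finite subset of $C^+$ containing a frame is a frame. It defines the same topology, since the elements of $C^+$ are power-bounded. Pushouts of $A$-pairs are given by tensor products, with the union of the frames as a frame.

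We use three kinds of *elementary covers* of an $A$-pair $C$ with frame $F$. Each kind is stable under pushout.

**(E1) Binary covers.** If $f,g\in C$ generate the unit ideal, take $C_1=C[1/g]$ with frame $F\cup\{f/g\}$ and $C_2=C[1/f]$ with frame $F\cup\{g/f\}$. Their pushout is $C_{12}=C[1/fg]$. These are exactly the binary coverings of $\operatorname{Spv}(C,C^+)$.

**(E2) Finite free covers.** Let $E$ be a $C$-algebra that is free of finite positive rank, and let $E^+$ be the integral closure of $C^+$ in $E$. To obtain a frame, choose a basis $e_i$ and add to $F$ the elements $te_i$, where $t$ runs through generators of a high power of $I$. Their characteristic polynomials have non-leading coefficients in $IC_0$. The resulting ring $E_0$ is a finite $C_0$-module, so $E$ has the product topology and $\widehat E=E\otimes_C\widehat C$.

**(E3) The empty cover of a null pair.** We call $C$ *null* if $1\in IA_0[F]$ for some frame $F$.

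### 5.1. Derived completions

For a finite family $F$ of elements of $C^+$, possibly with repetitions, put
$$\Lambda=A[T_F],\qquad \widehat\Lambda=A\langle T_F\rangle,\qquad \widehat\Lambda_0=A_0\langle T_F\rangle,\qquad K(C,F)=\widehat\Lambda\otimes^L_\Lambda C .$$
We take $C^L=\operatorname{colim}_F K(C,F)$, over the finite subsets of $C^+$, as the official definition. It is functorial through $T_f\mapsto T_{\varphi(f)}$ for a morphism $\varphi$, and it maps naturally to $\widehat C$. The next lemma shows that it agrees with Definition 1.1.

**Lemma 5.1.** *If $C^+$ is integral over $A^+[F]$, then $K(C,F)\to C^L$ is an isomorphism.*

*Proof.* It suffices to show that adding one element $h\in C^+$ to the family $F$ does not change $K(C,F)$. Choose a polynomial $Q\in A^+[T_F][T]$, monic in $T$, that vanishes in $C$ at $T=h$. Its coefficients lie in some ring of definition $\Lambda'$ of $\widehat\Lambda$ containing $\widehat\Lambda_0$. Apply division with remainder to the modules $(\widehat\Lambda/I^n\Lambda')[T]$ and pass to the limit. We find that $Q$ is injective on both $\widehat\Lambda[T]$ and $\widehat\Lambda\langle T\rangle$, with the same cokernel. So $Q$ is bijective on $\widehat\Lambda\langle T\rangle/\widehat\Lambda[T]$.

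The cofibre of $K(C,F)\to K(C,F\sqcup\{h\})$ is
$$\bigl(\widehat\Lambda\langle T\rangle/\widehat\Lambda[T]\bigr)\otimes^L_{\Lambda[T]}C .$$
The element $Q$ acts invertibly on the first factor and by zero on the second, so the cofibre vanishes. ∎

**Lemma 5.2.** *Let $F$ be a frame of $C$. Put $B=\pi_0C^L$, and let $B_0$ be the image of $\widehat\Lambda_0$ in $B$. The subgroups $I^nB_0$ define a ring topology on $B$ in which $C$ has dense image. If $C$ is null, then $C^L=0$.*

*Proof.* The ring $B$ is additively generated by the elements $\lambda\otimes c$ with $\lambda\in\widehat\Lambda$ and $c\in C$. Given $n$, choose $m$ with $I^mc\subset I^nC_0$. Since $\lambda\in\Lambda+I^m\widehat\Lambda_0$, we get $\lambda\otimes c\in C+I^nB_0$. Thus $B=C+I^nB_0$ for all $n$. It follows that every element of $B$ is multiplied into $B_0$ by a power of $I$. This proves the first assertion.

If $1\in IA_0[F]$, then $B_0=IB_0$. As $I$ lies in the Jacobson radical of $\widehat\Lambda_0$, this forces $B_0=0$, and hence $C^L=0$. ∎

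**Proposition 5.3.** *For a binary cover, the rings $C^L,C_1^L,C_2^L,C_{12}^L$ form a Cartan square.*

*Proof.* Fix a frame $F$ of $C$. Let $j_1,j_2,j_{12}$ be the inclusions of the spectra of $\Lambda[T]$, $\Lambda[T^{-1}]$, $\Lambda[T^{\pm1}]$ into the scheme $\mathbb P^1_\Lambda$. Consider the sequence of quasi-coherent sheaves
$$0\to\widehat\Lambda\otimes_\Lambda\mathcal O\to j_{1*}\widehat\Lambda\langle T\rangle\oplus j_{2*}\widehat\Lambda\langle T^{-1}\rangle\to j_{12*}\widehat\Lambda\langle T^{\pm1}\rangle\to0 .$$
It is exact on the first chart, because the subrings $\widehat\Lambda\langle T\rangle$ and $\widehat\Lambda\langle T^{-1}\rangle[T]$ of $\widehat\Lambda\langle T^{\pm1}\rangle$ have intersection $\widehat\Lambda[T]$ and their sum is everything. The second chart is symmetric.

Take the derived pullback along $(f:g):\operatorname{Spec}C\to\mathbb P^1_\Lambda$, where $T\mapsto f/g$. The four terms become
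$$\widehat\Lambda\otimes^L_\Lambda C,\qquad \widehat\Lambda\langle T\rangle\otimes^L_{\Lambda[T]}C_1,\qquad \widehat\Lambda\langle T^{-1}\rangle\otimes^L_{\Lambda[T^{-1}]}C_2,\qquad \widehat\Lambda\langle T^{\pm1}\rangle\otimes^L_{\Lambda[T^{\pm1}]}C_{12}.$$
By Lemma 5.1, the first three are $C^L$, $C_1^L$ and $C_2^L$. The last is $C_{12}^L$, because $TS-1$ is a nonzerodivisor of $\widehat\Lambda\langle T,S\rangle$ with quotient $\widehat\Lambda\langle T^{\pm1}\rangle$. So the square is a pullback.

Give $\pi_0C_{12}^L$ the topology of Lemma 5.2 for the frame $F\cup\{f/g,g/f\}$. Then $C[1/fg]$ has dense image, which gives (a) with $s=g$. The image of $I\widehat\Lambda_0\langle T^{\pm1}\rangle$ is open, so Lemma 3.3 gives (b). ∎

**Corollary 5.4.** *Elementary covers are universal for the functor $C\mapsto\mathcal P(C^L)$.*

*Proof.* Since they are stable under pushout, it suffices to check descent. For (E1), use Proposition 5.3 and Theorem 3.2. For (E3), use Lemma 5.2.

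For (E2), Lemma 5.1 gives $E^L=C^L\otimes_CE$, and likewise for the other terms of the Čech nerve. Thus $E^L$ is a finite free $C^L$-module of positive rank. In particular $C^L$ is a retract of $E^L$, so all modules descend along $C^L\to E^L$ by [Mat16, Proposition 3.22]. Each of the five conditions defining $\mathcal P$ is preserved by restriction of scalars along this map and by retracts. Since a module $M$ is a retract of $M\otimes_{C^L}E^L$, these conditions descend as well. ∎

### 5.2. Refining flat covers

Call a valuation $v$ on a ring $C$ *horizontally closed* if, for every $\gamma$ in its value group, there is $c\in C$ with $v(c)\ge\gamma$. We use the following facts from [Hub93, §§2–3].

- The space $\operatorname{Spv}(C,C^+)$ is quasi-compact.
- Each of its points specializes to a horizontally closed one, namely its restriction to the characteristic subgroup.
- An element of $C$ that vanishes nowhere on it is a unit, and an element that is everywhere of absolute value at most $1$ lies in $C^+$.

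**Lemma 5.5.** *Let $k$ be an algebraically closed valued field, $S$ a finitely generated $k$-algebra, and $F\subset S$ a finite set. Suppose that some valuation of $S$ extends that of $k$ and is at most $1$ on $F$. Then $\operatorname{Spec}S$ has a Cohen–Macaulay $k$-point $y$ with $|f(y)|\le1$ for all $f\in F$.*

*Proof.* The Cohen–Macaulay locus is open and contains the generic points. If the valuation of $k$ is trivial, any $k$-point of this locus will do.

Otherwise, let $\mathfrak q$ be the support of the given valuation, and let $\mathfrak q_0\subset\mathfrak q$ be a minimal prime. Choose a valuation ring of $\kappa(\mathfrak q_0)$ dominating $(S/\mathfrak q_0)_{\mathfrak q}$. Compose it with an extension of the given valuation to its residue field. This makes $\kappa(\mathfrak q_0)$ a valued extension of $k$, over which the Cohen–Macaulay locus has a point with $|F|\le1$. By Robinson's theorem [Rob56], an algebraically closed nontrivially valued field is existentially closed in its valued field extensions. Hence such a point exists over $k$. ∎

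We say that a family $\{C\to C_j\}$ of $A$-pairs *has an elementary refinement* if there are a finite free cover $C\to C'$ and an iterated binary cover $\{C'\to C'_\alpha\}$ with the following property. Each $C'_\alpha$ either is null, or has a finite free cover $C''_\alpha$ such that $C\to C''_\alpha$ factors through some $C_j$.

The next proposition is an adic version of the refinement of fppf coverings of schemes by open and finite flat ones [Stacks, Tag 05WN].

**Proposition 5.6.** *Let $\{C\to C_j\}$ be morphisms of $A$-pairs whose ring maps are flat of finite presentation. Suppose that every horizontally closed point of $\operatorname{Spa}(C,C^+)$ lifts to some $\operatorname{Spv}(C_j,C_j^+)$. Then the family has an elementary refinement.*

*Proof.* We may assume that $C\neq0$. Choose frames $F_j$ of the $C_j$. By repeatedly adjoining a root of every monic polynomial, we obtain an absolutely integrally closed $C$-algebra $C_\infty$ that is a filtered union of finite free $C$-algebras. Its local rings are henselian with algebraically closed residue fields [Stacks, Tag 0DCK]. Let $C_\infty^+$ be the integral closure of $C^+$ in $C_\infty$.

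Let $w$ be a horizontally closed point of $\operatorname{Spv}(C_\infty,C_\infty^+)$. Since $C_\infty$ is integral over $C$, the restriction $v=w|_C$ is horizontally closed too. We construct an open neighbourhood $W_w$ of $w$.

*Case 1: $v(t)\ge1$ for some $t\in IC_0$.* Put $W_w=\{|t|\ge1\}$.

*Case 2: $v<1$ on $IC_0$.* Then $v$ is continuous. Indeed, given $\gamma$, choose $c\in C$ with $v(c)\ge\gamma^{-1}$ and $n$ with $I^nc\subset IC_0$. Then $v<\gamma$ on $I^nC_0$. By hypothesis, $v$ lifts to some $\operatorname{Spv}(C_j,C_j^+)$.

Let $R$ be the local ring of $C_\infty$ at the support of $w$, and let $k$ be its residue field, valued by $w$. Two valued extensions of a valued field embed into a common one. So $C_j\otimes_Ck$ has a valuation that extends $w$ and is at most $1$ on $F_j$. Choose a point $y$ as in Lemma 5.5.

Choose elements of $C_j\otimes_CR$ whose images form a system of parameters in the local ring of the fibre at $y$. These images form a regular sequence. The quotient by the chosen elements is therefore quasi-finite and flat over $R$ at $y$ [EGA IV, 11.3.8]. Since $R$ is henselian, the local ring of this quotient at $y$ is a direct factor that is finite over $R$ [EGA IV, 18.5.11]. It is also flat and finitely presented, so it is free of some rank $d>0$.

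Spreading out, we obtain $h\in C_\infty$ with $w(h)\ne0$, a $C_\infty[1/h]$-algebra $E$ that is free of rank $d$, and a $C$-algebra map $C_j\to E$. For $f\in F_j$, the characteristic polynomial of $f$ on $E$ reduces to $(x-f(y))^d$ over $k$. Let $G\subset C_\infty[1/h]$ be the finite set of coefficients of these polynomials. Then $w$ lies in the open set
$$W_w=\{\,|h|\ne0\ \text{ and }\ |c|\le1\text{ for all }c\in G\,\}.$$

Every point specializes to a horizontally closed one, so the sets $W_w$ cover $\operatorname{Spv}(C_\infty,C_\infty^+)$. Choose a finite subcovering. The corresponding data $t$ and $(h,E,C_j\to E)$ are defined over some finite free subalgebra $C'\subset C_\infty$. Valuations extend along the integral inclusion $C'\subset C_\infty$. Hence the open sets defined by the same conditions cover $\operatorname{Spv}(C',C'^+)$. By Lemma 2.2, this covering is refined by an iterated binary cover $\{C'_\alpha\}$.

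Suppose that $C'_\alpha$ is subordinate to a set from Case 1. Then $t$ is a unit of $C'_\alpha$ and $t^{-1}\in C_\alpha'^+$. Including $t^{-1}$ and the frame of $C$ in a frame shows that $C'_\alpha$ is null.

Suppose instead that it is subordinate to a set from Case 2. Then $h$ is a unit of $C'_\alpha$ and $G\subset C_\alpha'^+$. In the finite free cover $C''_\alpha=E\otimes_{C'[1/h]}C'_\alpha$, the elements of $F_j$ are integral over $C_\alpha'^+$. Thus $C_j\to C''_\alpha$ is a morphism of $A$-pairs. ∎

### 5.3. Proofs

*Proof of Theorem 1.2.* By Corollary 5.4 and Lemma 2.3, the functor $C\mapsto\mathcal P(C^L)$ satisfies descent for every family that has an elementary refinement. By Proposition 5.6, this includes all flat covers. Taking endomorphisms of the unit object shows that $C\mapsto C^L$ satisfies descent as well.

It remains to define $\mathcal O_X^L$ as a functor on rational subsets. Given $U$, consider the $A$-pairs attached to presentations of rational subsets containing $U$. They form a filtered system, and we define $\mathcal O^L_X(U)$ as the colimit of their derived completions. The presentations of $U$ itself are cofinal. A morphism between two of them is a flat cover with constant Čech nerve, so it induces an isomorphism of derived completions. Hence $\mathcal O_X^L(U)=C^L$ for every presentation $C$ of $U$. Every rational covering of $U$ comes from a flat cover of $C$, and pushouts correspond to intersections. The last assertion follows. ∎

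For étale descent we must compare the two completions. Call an $A$-pair $C$ *classical* if $C[S]^L\to\widehat C\langle S\rangle$ is an isomorphism for every finite set of variables $S$, where $S$ is added to the frame. The pair $A$ is classical.

**Lemma 5.7.** *Let $C$ be classical with $\widehat C$ sheafy. Let $C\to E$ be a finite free cover, and let $C'$ be a member of a binary cover of $E$. Then $C'$ is classical.*

*Proof.* We use McCoy's theorem: a polynomial whose coefficients generate the unit ideal acts injectively on $M[T]$ for every module $M$.

We have $C'=E[T]/(gT-f)$, where $f,g$ generate the unit ideal of $E$, and $gT-f$ is a nonzerodivisor. By Lemma 5.1, $C'[S]^L$ is the cone of $gT-f$ on
$$E\otimes_CC[T,S]^L=\widehat E\langle T,S\rangle .$$
The ordinary completion of $C'[S]$ is the quotient of this ring by the closure of $(gT-f)$. It therefore suffices to show that multiplication by $gT-f$ is a topological embedding, since its image is then complete and hence closed.

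The element $gT-f$ divides its norm $N\in C[T]$. So it suffices to show that multiplication by $N$ is a topological embedding on $\widehat C\langle T,S\rangle$. At each geometric point of $\operatorname{Spec}C$, the norm is a product of nonzero polynomials. Its coefficients $a_0,\dots,a_d$ therefore generate the unit ideal.

Put $B_i=\widehat C\langle\frac{a_0,\dots,a_d}{a_i}\rangle$. By sheafiness, $\widehat C\to\prod B_i$ is a topological embedding, and hence so is $\widehat C\langle T,S\rangle\to\prod B_i\langle T,S\rangle$. We may thus replace $\widehat C$ by $B_i$, and $N$ by $N/a_i$. Now $N$ has coefficients in a ring of definition of $B_i$, with ideal of definition $J$ say, and one coefficient equals $1$. By McCoy's theorem, $N$ is injective on $(B_i/J^n)[T,S]$ for all $n$. This proves the claim. ∎

*Proof of Theorem 1.3(3).* Call a morphism out of $C$ *basic* if it is the composite of the following maps:

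- a finite free cover $C\to C[x]/(Q)$ with $Q$ monic;
- the binary member $\{|h|\ge1\}$, for an $h$ such that $(C[x]/(Q))[1/h]$ is étale over $C$;
- finitely many binary members of the form $\{|f|\le1\}$.

Let $\{C\to C_j\}$ be an étale cover, with frames $F_j$. Let $v\in\operatorname{Spa}(C,C^+)$ be horizontally closed, and lift it to a point $w$ of some $\operatorname{Spa}(C_j,C_j^+)$. A localization of $C_j$ at an element outside the support of $w$ is a standard étale algebra $(C[x]/(Q))[1/h]$ by [Stacks, Tag 00UE]. The value group of $v$ has finite index in that of $w$. As $v$ is horizontally closed, there is $b\in C$ with $w(bh)\ge1$.

Imposing $|bh|\ge1$, and then $|f|\le1$ for $f\in F_j$, defines a basic morphism $C\to C_v$. It factors through $C_j$, and $v$ lifts to it. By Proposition 5.6, the family $\{C\to C_v\}_v$ has an elementary refinement.

Being basic and having an elementary refinement are both stable under pushout. By Lemma 2.3, applied to étale $A$-pairs, it now suffices to prove descent for a family of basic morphisms $\{C\to C_v\}$ that has an elementary refinement.

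Put $B=\widehat C$. The functor $-\otimes_CB$ takes $A$-pairs under $C$ to $B$-pairs. It preserves pushouts and elementary covers. It also preserves ordinary completions, by their universal property. Each term of the Čech nerve of $\{B\to C_v\otimes_CB\}$ is obtained from $B$ by finitely many steps as in Lemma 5.7. The pair produced by each step has the same completion as an étale $A$-pair, so this completion is sheafy. By induction, all terms are classical $B$-pairs.

The derived completions of this Čech nerve are therefore the ordinary completions of the original Čech nerve. Descent follows from Corollary 5.4 and Lemma 2.3, applied over $B$. ∎

*Remark.* We do not decide here whether the hypothesis of Theorem 1.3(3) follows from the sheafiness of $A$ alone.

*Remark.* If $A_0$ is noetherian, then $C^L=\widehat C$ for every $A$-pair, so Theorem 1.2 gives flat descent with ordinary completions. Indeed, $A_0[T_F]\to A_0\langle T_F\rangle$ is then flat. Base change along it completes $C_0$ and leaves the $I$-power torsion module $C/C_0$ unchanged, so it takes $C$ to $\widehat C$. For the same reason it takes $A[T_F]$ to $A\langle T_F\rangle$.

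## 6. Two counterexamples

### 6.1. A sheafy pair

*Proof of Theorem 1.4(1).* Let $M$ be the $p$-adic completion of $\bigoplus_{n\ge1}(\mathbb Z/p^n)e_n$. Let $A=A^+=\mathbb Z_p\oplus M$ be the square-zero extension, with the $p$-adic topology. The open subsets of $X=\operatorname{Spa}(A,A)$ are $\emptyset$, $U=\{|p|\ne0\}$ and $X$. Every covering of a nonempty open set contains that set, so $A$ is sheafy.

The torsion submodule is dense in $M$, so $\mathcal O_X(U)=\mathbb Q_p$. On the other hand, $\mathcal O^L_X(U)=\mathbb Q_p\oplus M[1/p]$. The two differ, because $\sum p^{\lfloor n/2\rfloor}e_n$ is not torsion.

Now take the smooth $A$-pair $C=A[T^{\pm1}]$ with frame $\{T,p/T\}$, and its binary cover defined by $(p,T^2)$. Both $\widehat C$ and $\widehat C_1$ are rings of series $\sum_{k\in\mathbb Z}a_kT^k$ with $a_k\to0$ as $k\to+\infty$. The condition on the negative part is that, for every $n$ and almost all $k>0$,
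$$a_{-k}\in p^{n+k}A\quad\text{for }\widehat C,\qquad\qquad a_{-k}\in p^{n+\lceil k/2\rceil}A\quad\text{for }\widehat C_1 .$$
Thus $x=\sum_{k\ge1}p^ke_{k+1}T^{-k}$ lies in $\widehat C_1$ but not in $\widehat C$. It is killed by $p$, which is invertible in $\widehat C_{12}$. So $(x,0)$ is an element of $\widehat C_1\times_{\widehat C_{12}}\widehat C_2$ that does not come from $\widehat C$. Descent therefore fails already for the endomorphisms of the unit object. ∎

### 6.2. A non-sheafy pair

Let $R$ be the $\mathbb Q_p$-affinoid algebra of the polyannulus $X=\{p^{-1}\le|T_1|,|T_2|\le p\}$. Write $\mathcal R$ for its structure sheaf. A *box* $Q\subset[-1,1]^2$ is a product of two closed intervals with rational endpoints, possibly degenerate. It defines a rational subset $X_Q$ by the condition $(\log_p|T_1|,\log_p|T_2|)\in Q$. The ring $\mathcal R(X_Q)$ is the completion of the Laurent polynomials for the norm
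$$\Bigl\|\sum a_mT^m\Bigr\|_Q=\max_m|a_m|\,p^{h_Q(m)},\qquad h_Q(m)=\max_{x\in Q}\langle m,x\rangle .$$

For $j\ge1$, put $m_j=(\lfloor j\sqrt2\rfloor,-j)$. For a rational subset $U$, define
$$\mathcal V(U)=\bigl\{(b_jT^{m_j}+c_jT^{-m_j})_{j}\ :\ b_j,c_j\to0\text{ in }\mathcal R(U)\bigr\}\subset\prod_{j}\mathcal R(U).$$
This is a quotient of the Banach module of null sequences in $\mathcal R(U)^2$. The kernel is the closed span of the elements $(T^{-m_j},-T^{m_j})$, placed in position $j$. With the quotient topologies, we therefore have $\mathcal V(U)=\mathcal V(X)\widehat\otimes_R\mathcal R(U)$.

Let $A=R\oplus\mathcal V(X)$ be the square-zero extension, with $A^+=R^\circ\oplus\mathcal V(X)$. Then $\operatorname{Spa}(A,A^+)=X$, with structure presheaf $\mathcal R\oplus\mathcal V$. Its sheafification is $\mathcal R\oplus\mathcal V^\sharp$, where $\mathcal V^\sharp\subset\prod_j\mathcal R$ consists of the sequences that lie locally in $\mathcal V$. Put $U_1=\{|T_1|\le1\}$ and $U_2=\{|T_1|\ge1\}$.

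**Lemma 6.1.** *Let $(a_j)_j\in\mathcal V^\sharp(U_i)$ with $i\in\{1,2\}$. There is $\delta>0$ such that, for each fixed $m$, the coefficient $a_{j,m}$ of $T^m$ in $a_j$ satisfies $|a_{j,m}|=O(p^{-\delta j})$.*

*Proof.* Let $z=\pm(\sqrt3/3,\sqrt6/3)$, with the sign chosen so that $z$ is interior to the box of $U_i$. Let $\eta\in U_i$ be the point $\sum a_mT^m\mapsto\max|a_m|p^{\langle m,z\rangle}$.

We claim that the sets $X_Q$ with $z$ in the interior of $Q$ form a basis of neighbourhoods of $\eta$. The numbers $1,z_1,z_2$ are linearly independent over $\mathbb Q$. Hence a nonzero $f\in R$ has a unique dominant monomial $aT^n$ at $\eta$. The other terms of $f/(aT^n)$ tend to zero in $R$, and each has absolute value less than $1$ at $\eta$. So $f=aT^n(1+\varepsilon)$ with $\|\varepsilon\|_Q<1$ for all small boxes $Q$ around $z$. The inequalities defining a rational neighbourhood of $\eta$ thus reduce on $X_Q$ to inequalities $|aT^n|\le1$. Each of these either has $n=0$ or is strict at $\eta$, so it holds on $X_Q$ after shrinking $Q$. This proves the claim.

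Consequently, $a_j=b_jT^{m_j}+c_jT^{-m_j}$ on some $X_Q$ with $Q\supset z+[-\delta,\delta]^2$, where $\|b_j\|_Q$ and $\|c_j\|_Q$ are bounded. Since $z_2=\sqrt2z_1$, we have $|\langle m_j,z\rangle|\le1$. Therefore
$$h_Q(m\pm m_j)\ge\langle m\pm m_j,z\rangle+\delta\|m\pm m_j\|_1\ge\delta j-O(1).$$
The lemma follows from $a_{j,m}=b_{j,m-m_j}+c_{j,m+m_j}$. ∎

*Proof of Theorem 1.4(2).* Consider the sequence of constants $s=(s_j)_j$ with $s_j=p^{\lfloor\sqrt j\rfloor}$. The set $U_1\cap U_2$ is covered by the subsets attached to the boxes $\{0\}\times[0,1]$ and $\{0\}\times[-1,0]$. On the first, $\|T^{m_j}\|=1$, so the formula $s_j=(s_jT^{m_j})T^{-m_j}$ shows that $s$ lies in $\mathcal V$. On the second, the same holds with $-m_j$ in place of $m_j$. Hence $s\in\mathcal V^\sharp(U_1\cap U_2)$.

Let $\mathcal L$ be the line bundle obtained by gluing the trivial bundles on $U_1$ and $U_2$ along the unit $1+s$. A global section of $\mathcal L$ is a pair of elements $r_i+v_i\in\mathcal R(U_i)\oplus\mathcal V^\sharp(U_i)$ such that, on $U_1\cap U_2$,
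$$r_1=r_2=:r\qquad\text{and}\qquad v_1-v_2=rs .$$
Let $\rho$ be any Laurent coefficient of $r$. Lemma 6.1 gives $|\rho|\,p^{-\lfloor\sqrt j\rfloor}=O(p^{-\delta j})$ for some $\delta>0$, so $\rho=0$. Thus $r_1=r_2=0$. Every global section is therefore nilpotent in both trivializations, and the global sections generate no stalk of $\mathcal L$. The sheaf associated to an $A$-module is generated by its global sections, so $\mathcal L$ is not of that form. ∎
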